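# Which cycles are stabilized by distance-dependent delays in an array of globally coupled maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the stability of globally synchronized states in a linear array of $N$ maps whose coupling delays are proportional to distance. The local map, the period of the cycle and the delay per site are arbitrary. A repelling cycle can be stabilized if and only if its multiplier is negative and the state is anti-phase, and there is no limit on the size of the multiplier. For large $N$ the stable couplings form a window. Its lower edge is given by a Lambert-function formula with error $O(1/N)$, and its upper edge by an explicit equation. Above the window, perturbations grow at a rate of order $1/N$. We also determine, up to a bounded factor, the array size beyond which stabilization is always possible.

## I. Introduction

Globally coupled maps are a standard model of collective behavior [1]. When signals travel at finite speed, the positions of the units matter even under all-to-all coupling [2]. Martí and Masoller [3] studied this effect in the array

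$$x_i(t+1)=(1-\epsilon)f[x_i(t)]+\frac{\epsilon}{N}\sum_{j=1}^N f[x_j(t-k|i-j|)],\tag{1}$$

with $f(x)=ax(1-x)$. They found in-phase and anti-phase states in which every unit follows a cycle of $f$. Numerical eigenvalues for small arrays, together with simulations, showed that the repelling period-2 cycle can become stable. They also observed that the stable range narrows as $k$ grows and that transients lengthen with $N$. The second effect was left unexplained.

Later work has mainly treated other delay structures: a common delay [4,5], random delays [6], and rings with a one-step delay [7]. When the common delay equals the period, only cycles with negative multiplier can be stabilized [5], a form of the odd-number limitation of delayed feedback [8]. For a single map, feedback with many specially weighted delays stabilizes 1- and 2-cycles with arbitrarily negative multipliers [9]. Equation (1) has no adjustable weights, and its spatial modes depend on the growth rate being sought. We know of no analytical determination of its stability region.

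Here we obtain that region for large arrays, for any smooth $f$ and any hyperbolic cycle that supports a synchronized state. The problem reduces to a Kac–Murdock–Szegő matrix with complex parameter, whose determinant recurrence and eigenvalue parametrization are known [10,11]. Two related ideas come from optics. The limiting equation in Lemma 2 is of the type found for distributed-feedback lasers [12], and the Lambert function appears in the largest decay rate of emitter arrays in waveguides [13]. The optical results are not used in the proofs.

Section II derives the characteristic equation and its limiting forms. Section III proves the stability results and compares them with Ref. [3]. Section IV summarizes.

## II. Globally synchronized solutions

Let $f$ be a $C^1$ map of an interval, $k\ge1$ an integer, and $0\le\epsilon\le1$. Let $p(t)$ be a cycle of period $P$ with multiplier $\Lambda$, and put $r=|\Lambda|^{1/P}$. The states of Ref. [3] satisfy $x_j(t-k|i-j|)=x_i(t)$. They exist when $\nu=2k/P$ is an integer, and are given by

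$$x_i(t)=p(t+ki).$$

The state is *in-phase* for even $\nu$ and *anti-phase* for odd $\nu$. We call it *stable* if all Floquet multipliers lie inside the unit circle, so that it attracts nearby histories exponentially. We call it *unstable* if some multiplier lies outside.

All terms entering site $i$ are evaluated at the same point of the cycle, so the linearization is

$$\delta x_i(t+1)=f'[p(t+ki)]\Big[(1-\epsilon)\delta x_i(t)+\frac\epsilon N\sum_j\delta x_j(t-k|i-j|)\Big].\tag{2}$$

For $\Lambda\neq0$, choose $\mu$ with $\mu^P=\Lambda$ and a nonzero $P$-periodic sequence $\varphi$ with $\mu\varphi(t+1)=f'[p(t)]\varphi(t)$. The substitution $\delta x_i(t)=\varphi(t+ki)u_i(t)$ replaces $f'$ in (2) by the constant $\mu$. The nonzero Floquet multipliers are therefore the numbers $z^P$ for which this autonomous equation has a solution $u_i(t)=z^tu_i$.

Let $K(\rho)=(\rho^{|i-j|})_{i,j=1}^N$. The determinant $D_N(w,\sigma)=\det[I-wK(\rho)]$ depends on $\rho$ only through $\sigma=\rho^2$. Put $\xi=\mu/(rz)$, $\rho=z^{-k}$, and

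$$b=r(1-\epsilon),\qquad v(\xi)=\frac{r-b}{\xi^{-1}-b}.$$

Then $\sigma=(\operatorname{sgn}\Lambda)^\nu\xi^{2k}$, and the characteristic polynomial is

$$\chi(\xi)=\det\Big[(1-b\xi)I-\frac{\epsilon r\xi}{N}K(\rho)\Big]=(1-b\xi)^ND_N\big(v(\xi)/N,\sigma\big).\tag{3}$$

Since $|z|=1/|\xi|$, the state is stable exactly when $\chi$ has no zero in $|\xi|\le1$.

By Theorem 2.1 of Ref. [11], $\det K=(1-\sigma)^{N-1}$ and

$$D_n=[1+\sigma-w(1-\sigma)]D_{n-1}-\sigma D_{n-2},\qquad D_0=1,\quad D_1=1-w.\tag{4}$$

The behavior of $D_N$ depends on whether $\sigma$ is close to $1$. We call $\sigma=1$ a *resonance*.

**Lemma 1 (away from resonance).**

(a) If $|\sigma|\le1$ and $\operatorname{Re}w<0$, then $D_N\ne0$.

(b) There are absolute constants $\delta,C>0$ with the following property. If $|\sigma|\le2$, $\sigma\neq1$ and $|v|\le\delta N|1-\sigma|$, then $D_N(v/N,\sigma)=0$ if and only if $G=1$, where

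$$G=\sigma^{N+1}\Big[\frac{ve^v}{N(1-\sigma)}\Big]^2e^{E},\qquad |E|\le C\,\frac{|v|(1+|v|)}{N|1-\sigma|},\tag{5}$$

and $E$ is analytic in $(v,\sigma)$.

*Proof.* (a) The Hermitian part of $K(\rho)$ is the entrywise product of the positive semidefinite matrices $(|\rho|^{|i-j|})$ and $(\cos[(i-j)\arg\rho])$. It is thus positive semidefinite, and no eigenvalue of $K$ has negative real part.

(b) Write the characteristic roots of (4) as $m_j=1-w-\ell_j$. Then $m_1m_2=\sigma$, the $\ell_j$ solve $\ell^2-[1-\sigma-w(1+\sigma)]\ell+\sigma w^2=0$, and

$$(\ell_2-\ell_1)D_N=\ell_2m_1^N-\ell_1m_2^N.\tag{6}$$

For $|w|\le\delta|1-\sigma|$ the roots are distinct and analytic, with

$$\ell_2=(1-\sigma)\big[1+O(|w|/|1-\sigma|)\big],\qquad \ell_1=\sigma w^2/\ell_2.$$

Hence $\log m_1=-w+O(|w|^2/|1-\sigma|)$. By (6), $D_N=0$ means $\sigma^{N+1}w^2\ell_2^{-2}m_1^{-2N}=1$, which is (5). ∎

**Lemma 2 (near resonance).** Locally uniformly in $(v,s)\in\mathbb C^2$,

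$$D_N(v/N,e^{-2s/N})\to D(v,s)=e^{-s}\Big[\cos q+(s-v)\frac{\sin q}{q}\Big],\qquad q^2=2sv-s^2.$$

The zeros of $D$ are the pairs

$$v=\pm\frac{q}{\sin q},\qquad s=\frac{q(\pm1-\cos q)}{\sin q},\tag{7}$$

with limits taken at $q=0$. For $q=x+iy$,

$$\operatorname{Re}s=\frac{\pm x\sin x-y\sinh y}{\cosh y\pm\cos x}.\tag{8}$$

*Proof.* With $\rho=e^{-\beta}$ and $\cos\theta=\cosh\beta-w\sinh\beta$, the solution of (4) is

$$D_N=\rho^N\Big[\cos N\theta+(\sinh\beta-w\cosh\beta)\frac{\sin N\theta}{\sin\theta}\Big].$$

For $\beta=s/N$ and $w=v/N$ we have $(N\theta)^2\to q^2$, which gives the limit. For $q\ne0$, the equation $D=0$ reads $s-v=-q\cot q$. Combining it with $(s-v)^2=v^2-q^2$ gives (7), and conversely. For $q=0$ the zeros are $(v,s)=(1,0)$ and $(-1,-2)$. Equation (8) is the real part of (7). ∎

The values of $v$ that allow a nondecaying resonant mode form the set

$$U=\{v:\ D(v,s)=0\text{ for some }s\text{ with }\operatorname{Re}s\ge0\}.$$

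To describe it, define

$$\mathcal L=\{x+iy:\ 0<x<\pi,\ y\sinh y<x\sin x\},\qquad \Gamma=\{q/\sin q:\ q\in\partial\mathcal L,\ q\neq\pi\}.$$

**Lemma 3 (shape of $U$).**

(a) There is a continuous increasing function $\psi:[1,\infty)\to[0,\pi/2)$ such that

$$U=\{v:\ |v|\ge1,\ |\arg v|\le\psi(|v|)\},\qquad\partial U=\Gamma.$$

The map $q/\sin q$ sends $\mathcal L$ onto the interior of $U$.

(b) On $\Gamma\setminus\{1\}$ we have $\operatorname{Re}v<1$. As $v\to\infty$ along $\Gamma$, $|v|^2\operatorname{Re}v\to\pi^2/2$.

(c) For nonreal $A$, the curve $v=(1-A/\epsilon)^{-1}$, $\epsilon>0$, meets $\Gamma$ at most once. At such a point it enters the interior of $U$ as $\epsilon$ increases.

*Proof.* By (8) and the symmetry $q\to-q$, $U$ is the union over $m\ge0$ of the images of the closed lenses

$$m\pi\le x\le(m+1)\pi,\qquad y\sinh y\le x|\sin x|$$

under $v=(-1)^mq/\sin q$, with poles omitted. On the upper boundary of a lens put $S=|\sin x|$, $T=(-1)^m\cos x$ and $h=x/\sinh y=y/S$. Then $q=h(\sinh y+iS)$ and $(-1)^m\sin q=S\cosh y+iT\sinh y$. It follows that

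$$|v|=h,\qquad\operatorname{Re}v=\frac{y\sinh y}{\cosh y-T}.\tag{9}$$

The lower boundary gives the conjugate values.

*The lens $m=0$.* On its upper boundary $y<x$, $\sin x<\sinh y$, and

$$y'=\frac{\sin x+x\cos x}{\sinh y+y\cosh y}.$$

We also have

$$(x\cot x)(y\coth y)<1.\tag{10}$$

This is clear for $x\ge\pi/2$. For smaller $x$ it follows from $0<x\cot x<1-x^2/3$ and $y\coth y<1+x^2/3$.

Substituting $y'$ and using $y\sinh y=x\sin x$, one finds that each of the inequalities

$$h'>0,\qquad(\cosh y-\cos x-x\sin x)'>0$$

is equivalent to (10). The first shows that $|v|$ increases from $1$ to $\infty$. The second, with (9), gives $\operatorname{Re}v<1$. The limit in (b) follows from (9) as $x\to\pi$.

Next, (9) gives $\cos\arg v=2\tau/(1+\tau^2)$ with $\tau=\tanh(y/2)\cot(x/2)$. Here

$$(\ln\tau)'=\frac{y'}{\sinh y}-\frac1{\sin x}<0,$$

because $\sin^2x<\sinh^2y$ and $x\sin x\cos x<y\sinh y\cosh y$. Thus $\tau$ falls from $1$ to $0$, and $|\arg v|$ rises from $0$ to $\pi/2$. This defines $\psi$. Call $R$ the region claimed to equal $U$.

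*The lenses $m\ge1$.* A boundary point satisfies $h\sinh h\ge h\sinh y=x>\pi$. Let $(x_0,y_0)$ be the point of the $m=0$ boundary with the same $h$. On that boundary $h\sinh h=\pi/2$ at $x=\pi/2$, so $x_0>\pi/2$.

Since $x>x_0$, we get $y>y_0$. Hence $S>\sin x_0$ and $|T|<|\cos x_0|$. Therefore

$$\operatorname{Re}v\ge\frac{y\sinh y}{\cosh y+|\cos x_0|}>\frac{y_0\sinh y_0}{\cosh y_0-\cos x_0}.$$

So every lens boundary maps into $R$.

*The interiors.* The image of a lens is closed. By the open mapping theorem, its boundary lies in the image of the lens boundary. The complement of $R$ is connected and contains $0$, which lies in no image. Hence $U\subset R$. The interior of $R$ is connected, misses $\Gamma$, and contains $\pi/2$, the image of $q=\pi/2$. It is therefore covered by the image of $\mathcal L$. This proves (a).

For (c), note that $\epsilon\,d\log v/d\epsilon=1-v$. At a nonreal point of $\Gamma$, part (b) shows that $|v|$ is increasing, while $|\arg v|$ is decreasing. Every meeting is thus an inward crossing, and there can be only one. ∎

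We also use the set $\Omega=\{1/v:v\in U\}$. By (c), its interior is mapped into itself by $\kappa\mapsto1-\lambda(1-\kappa)$ for $0<\lambda\le1$.

## III. Results

Two cases are decided for all array sizes.

**Theorem 1.** For every $N$ and every $\epsilon\in[0,1]$, the synchronized state is stable if $|\Lambda|<1$. It is unstable if $|\Lambda|>1$ and $\Lambda^\nu>0$. In particular, an in-phase state never stabilizes a repelling cycle.

*Proof.* If $|\Lambda|<1$, choose $r'<1$ and a positive periodic $\varphi$ with $|f'[p(t)]|\varphi(t)\le r'\varphi(t+1)$. By (2), each new value of $|\delta x_i(t)|/\varphi(t+ki)$ is at most $r'$ times the maximum over the delay window. Perturbations therefore decay exponentially.

In the second case we may take $\rho=\xi^k$. For $0\le\xi\le1$ the matrix $r\xi[(1-\epsilon)I+\epsilon K(\xi^k)/N]$ is real symmetric. Its largest eigenvalue goes continuously from $0$ to $r>1$, so $\chi$ vanishes in $(0,1)$. ∎

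From now on **$\Lambda<-1$ and $\nu$ is odd**, so that $\sigma=-\xi^{2k}$. Define

$$\alpha_k=\frac{\pi}{2k},\qquad c=\cos\alpha_k,\qquad\epsilon_\infty=1-\frac1r.$$

Let $L=W(2N)$ be the Lambert function, that is, $Le^L=2N$. The resonances are the points $\xi_l=e^{i(2l+1)\alpha_k}$.

**Theorem 2 (the stability window).** There is exactly one $\epsilon_+>0$ such that

$$\epsilon_+\Big(1-\frac{\sin q}{q}\Big)=1-\frac{e^{i\alpha_k}}{r}\tag{11}$$

for some $q=x+iy$ with $0<x<\pi$ and $y\sinh y=x\sin x$. It satisfies

$$\frac{1-c}{r}<\epsilon_+-\epsilon_\infty<\frac{(1-c)(r+1)}{r(r-c)}.\tag{12}$$

Put

$$\epsilon_N=\Big(1-\frac1r\Big)\frac{W(2N)}{W(2N)-1}.\tag{13}$$

There is a constant $C=C(r)$ such that, for each $\eta>0$, all sufficiently large $N$, and all $\epsilon\in[0,1]$:

(a) the state is stable if $\epsilon_N+C/N\le\epsilon\le\epsilon_+-\eta$;

(b) it is unstable if $\epsilon\le\epsilon_N-C/N$ or $\epsilon\ge\epsilon_++\eta$.

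Moreover:

(c) for fixed $\epsilon\in(\epsilon_\infty,1]$, the largest growth factor per step is

$$1+\frac{\gamma}{kN}+o(1/N),\qquad\gamma=\max\{\operatorname{Re}s:\ D(v(\xi_l),s)=0\text{ for some }l\}.$$

Here $\gamma<0$ for $\epsilon<\epsilon_+$ and $\gamma>0$ for $\epsilon>\epsilon_+$.

Since $\epsilon_N\to\epsilon_\infty<\min(\epsilon_+,1)$, the window is nonempty for large $N$, however large $|\Lambda|$ is. Let $N_*$ be the largest $N$ for which no $\epsilon\in[0,1]$ gives stability.

**Theorem 3 (the required size).** Fix $r_0>1$ and let $V=(r-c)/(1-c)$. As $V\to\infty$ with $r\ge r_0$,

$$e^{-20/(r-1)^2}-o(1)\le\frac{2N_*}{Ve^V}\le1+o(1).$$

In particular $\ln N_*=V+\ln V+O(1)$, and $N_*\sim Ve^V/2$ as $r\to\infty$.

The proofs rest on three estimates. In them $r\ge r_0$, and the constants and the meaning of "large $N$" depend only on $r_0$. For $b<1$, equivalently $\epsilon>\epsilon_\infty$, write

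$$v_0=v(1)=\frac{r-b}{1-b}=\frac{\epsilon}{\epsilon-\epsilon_\infty}.$$

Then $|v(\xi)|\le v_0$ for $|\xi|\le1$, and $v_0=L$ corresponds to $\epsilon=\epsilon_N$.

**Lemma 4.** There is a constant $C$ such that, for large $N$, the state is stable if $c+N^{-1/5}\le b<1$ and $v_0\le L':=L-CL^2/N$.

*Proof.* Replace $v$ by $\lambda v$ in (3), with $0\le\lambda\le1$. At $\lambda=0$ the polynomial has no zero in the closed disc. It therefore suffices to exclude zeros $\xi=e^{i\alpha}$, $|\alpha|\le\pi$, for every $\lambda>0$. We have

$$\operatorname{Re}v=\frac{(r-b)(\cos\alpha-b)}{1-2b\cos\alpha+b^2}.$$

If $\cos\alpha<b$, Lemma 1(a) applies.

Otherwise $u=|\alpha|/\alpha_k<1$, and

$$|1-\sigma|=2\sin[k(\alpha_k-|\alpha|)]\ge b-c\ge N^{-1/5}.$$

So Lemma 1(b) applies. Using $1-\cos\alpha\le1-b$ and then concavity of the sine,

$$1-\frac{\operatorname{Re}v}{v_0}=\frac{(1-\cos\alpha)(1+b)}{(1-b)^2+2b(1-\cos\alpha)}\ge\frac{1-\cos\alpha}{1-c}\ge u^2.$$

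Therefore

$$|G|^{1/2}\le\frac{L'e^{L'(1-u^2)}\,e^{|E|/2}}{2N\cos(\pi u/2)}.$$

For $u\ge1/2$ the right side is $O(LN^{-1/20})$. For $u\le1/2$ we have $E=O(L^2/N)$ and $1/\cos(\pi u/2)\le e^{\pi^2u^2/4}\le e^{L'u^2}$. Hence $|G|^{1/2}\le\exp(-CL^2/N+|E|/2)<1$ for a suitable $C$. ∎

**Lemma 5.** There is a constant $C$ such that, for large $N$ and $r,k\le N^{1/50}$, the state is unstable if $b\ge1$, or if $b<1$ and $v_0\ge L+CL^2/N$.

*Proof.* Suppose first that $b>1+N^{-0.45}$. The circle $|\xi-1/b|=(b-1)/(2b)$ lies inside the unit disc. On it, $|1-b\xi|=(b-1)/2$ and

$$\Big\|\frac{\epsilon r\xi}{N}K\Big\|_\infty\le\frac{2r}{N(1-|\xi|)}\le\frac{4rb}{N(b-1)}<\frac{b-1}{2}.$$

Scaling the $K$ term in (3) to zero shows that $\chi$ has $N$ zeros inside this circle.

Now let $b\le1+N^{-0.45}$, so that $r-b\ge(r_0-1)/2$. If $b<1$ and $v_0\le N^{0.6}$, put $\varrho=1$. Otherwise define $\varrho<1$ by $v(\varrho)=N^{0.6}$, in which case $\varrho^{-1}\le1+2N^{-0.45}$. Write $v_1=v(\varrho)$, and consider the polar rectangle

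$$\tfrac12\le|\xi|\le\varrho,\qquad|\arg\xi|\le\alpha_0:=\frac{4+C_1v_1^2/N}{N}.$$

Since $\alpha_0=O(N^{-0.8})$, we have $\operatorname{Re}\xi^{2k}\ge0$ there. Also $|v|\le v_1$. By Lemma 1(b), we can fix the absolute constant $C_1$ so that $|E|\le C_1v_1^2/N$ on the rectangle. Write $G=(-1)^{N+1}e^g$, where

$$g=2k(N+1)\log\xi+2\log(v/N)+2v-2\log(1+\xi^{2k})+E.$$

On the inner arc $|v|\le2r$, so $\operatorname{Re}g<0$.

On the side $\arg\xi=\alpha_0$, both $\arg v$ and $\operatorname{Im}v$ are positive. Thus $\operatorname{Im}g\ge2N\alpha_0-\pi-|E|>\pi$. Likewise $\operatorname{Im}g<-\pi$ on the opposite side.

On the outer arc $|1/v-1/v_1|=O(\alpha_0)$ and $\alpha_0v_1=O(N^{-0.2})$. Hence $v=v_1+O(\alpha_0v_1^2)$. Since $v_1\ge L$ and $Le^L=2N$,

$$\tfrac12\operatorname{Re}g\ge v_1-L-k(N+1)\ln(1/\varrho)-O(\alpha_0v_1^2).$$

If $v_1\le2L$, then $\varrho=1$ and the error is $O(L^2/N)$, so the right side is positive for a suitable $C$. If $v_1>2L$, the last two terms are $o(v_1)$, and it is again positive.

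By the Poincaré–Miranda theorem, $g$ takes both values $0$ and $i\pi$ in the rectangle, away from its outer arc. One of them gives $G=1$ at a point with $|\xi|<1$. ∎

The third estimate concerns the first resonance. Put

$$\kappa_*(\epsilon)=\frac1{v(\xi_0)}=1-\frac{1-e^{-i\alpha_k}/r}{\epsilon}.$$

**Lemma 6.** For large $N$, the state is unstable if $b<1$ and the interior of $\Omega$ contains a disc of radius $d\ge N^{-1/4}$ centered at $\kappa_*$.

*Proof.* By Lemma 3, $\kappa_*=\sin q_0/q_0$ for some $q_0\in\mathcal L$. Let $Q$ be the component containing $q_0$ of

$$\{q\in\mathcal L:\ |\sin q/q-\kappa_*|<d/2\}.$$

The function $\sin q/q$ is Lipschitz on bounded sets and maps $\partial\mathcal L$ to $\partial\Omega$. So $\overline Q$ lies at distance at least $d/C$ from $\partial\mathcal L$. Increasing $|y|$ by this amount stays in $\overline{\mathcal L}$, which gives $x\sin x-y\sinh y\ge(d/C)^2$. By (8), after enlarging $C$, the function $s=q\tan(q/2)$ satisfies

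$$\operatorname{Re}s\ge d^2/C,\qquad |s|\le C/d\qquad\text{on }\overline Q.$$

Define the small analytic function $\beta(q)$ by

$$\tanh\frac\beta2=\tan\frac q2\,\tan\frac q{2N}=\frac{s}{2N}\big[1+O(N^{-2})\big].$$

Then $\operatorname{Re}\beta>0$ and $\beta=O(1/(dN))$.

We use Theorem 4.1 of Ref. [11]: if $|\rho|<1$, $\theta\notin\pi\mathbb Z$, and $\cos\frac{(N+1)\theta}2=\rho\cos\frac{(N-1)\theta}2$, then $\sin N\theta/\sin\theta$ is an eigenvalue of $K(\rho)$. These conditions hold for $\rho=e^{-\beta}$ and $\theta=q/N$.

The point $\xi(q)=\xi_0e^{-\beta/k}$ lies in the open unit disc and has $\sigma=e^{-2\beta}$. It is therefore a zero of $\chi$ whenever

$$\frac{\sin q}{N\sin(q/N)}-\frac1{v(\xi(q))}=0.$$

The left side equals $\sin q/q-\kappa_*+O(1/(dN))$, and the error is less than $d/2$. Rouché's theorem gives a solution in $Q$. ∎

*Proof of Theorem 2.* Follow $v(\xi_0)=1/\kappa_*(\epsilon)$ for all $\epsilon>0$. For $b\ge c$ its real part is nonpositive, so it lies outside $U$. For $b\le(rc-1)/(r-c)$ its real part is at least $1$, so it lies in the interior of $U$ by Lemma 3(a,b). By Lemma 3(c) it crosses $\Gamma$ exactly once. The crossing is described by (11), up to conjugation, and the two bounds on $b$ give (12).

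For $0\le b<1$, as $\alpha$ goes from $0$ to $\pi$, the modulus of $v(e^{i\alpha})$ does not increase and the absolute value of its argument increases. Hence, if $\epsilon_\infty<\epsilon<\epsilon_+$ and $\epsilon\le1$, no $v(\xi_l)$ belongs to $U$.

Let $\epsilon$ range over a compact subset of $(\epsilon_\infty,1]$, and fix $A>0$. For $|\xi|\le e^{A/(kN)}$ and large $N$, both $v$ and $\sigma^{N+1}$ are bounded. By (5), there is an $M$ such that $|G|<1$ whenever $N|1-\sigma|\ge M$. Every zero of $\chi$ in this disc thus has the form

$$\xi=\xi_le^{-s/(kN)},\qquad s\text{ bounded}.$$

By Lemma 2, along any sequence with $N\to\infty$ and convergent $\epsilon$, each limit point of such $s$ is a zero of $D(v(\xi_l),\cdot)$. Conversely, by Hurwitz's theorem, each zero of $D(v(\xi_l),\cdot)$ is approached by rescaled zeros of $\chi$.

These limiting zeros are discrete by (7). They exist because $\sin q/q$, an entire function of order $1/2$ in $q^2$, takes every value. Since $A$ is arbitrary, the formula in (c) follows. The signs of $\gamma$ follow from the definition of $U$, Lemma 3(a) and (8).

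The same limit argument proves stability, for large $N$, uniformly on compact subsets of $(\epsilon_\infty,\epsilon_+)\cap[0,1]$. It remains to treat the range $(1+c)/2\le b<1$ in (a). Since

$$v_0=1+\frac{\epsilon_\infty}{\epsilon-\epsilon_\infty},$$

a displacement of order $L^2/N$ from $v_0=L$ corresponds to a displacement of order $1/N$ from $\epsilon_N$. Lemma 4 then completes (a), and Lemma 5 gives the first part of (b). For $\epsilon_++\eta\le\epsilon\le1$, $\kappa_*$ stays in a compact subset of the interior of $\Omega$, and Lemma 6 gives the second part. ∎

*Proof of Theorem 3.* Fix $0<\eta<1$. Note that $V$ is the value of $v_0$ at $b=c$, and that $1-c=(r-1)/(V-1)$.

Suppose $2N\ge(1+\eta)Ve^V$. Then $L-V\ge\frac12\ln(1+\eta)$. Choose $\epsilon$ so that $b=c+N^{-1/5}$. We get $b<1$ and $v_0=V+O(L^2N^{-1/5})$, so Lemma 4 gives stability. This proves the upper bound.

For the lower bound put $\Delta=20/(r-1)^2$. We show that every $\epsilon\in[0,1]$ is unstable when $V$ is large and

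$$V^{50}\le N\le\tfrac12(1-\eta)Ve^{V-\Delta}.$$

In this range $r,k\le N^{1/50}$, and $V-\Delta-L$ exceeds a positive constant depending on $\eta$. Lemma 5 therefore covers $b\ge1$ and $v_0\ge V-\Delta$. For $k=1$ this is everything, since then $v_0\ge r=V$.

For $k\ge2$, let $\epsilon_1$ and $b_1$ correspond to $v_0=V-\Delta$. Then

$$c-b_1=\frac{(1-c)\Delta}{V-1-\Delta}=[1+o(1)]\frac{\Delta(1-c)^2}{r-1}=o(1-c).$$

At $\epsilon_1$ we have

$$\operatorname{Re}\kappa_*=\frac{c-b_1}{r-b_1},\qquad|\kappa_*|^2=\frac{1-c^2+(c-b_1)^2}{(r-b_1)^2}\le\frac{[2+o(1)](1-c)}{(r-b_1)^2}.$$

Thus $1/V\le|\kappa_*|\to0$, and

$$\frac{\operatorname{Re}\kappa_*}{|\kappa_*|^4}\ge[1-o(1)]\frac{\Delta(r-1)^2}{4}=5-o(1).$$

On $\partial\Omega$ near $0$ this ratio tends to $\pi^2/2<4.94$, by Lemma 3(b). So the disc of radius $|\kappa_*|^4/100$ about $\kappa_*$ lies in the interior of $\Omega$.

For $\epsilon_1\le\epsilon\le1$, the contraction toward $1$ with ratio $\epsilon_1/\epsilon$ preserves that interior. It carries the disc to one centered at $\kappa_*(\epsilon)$, with radius at least $\epsilon_\infty V^{-4}/100\ge N^{-1/4}$. Lemma 6 gives instability. ∎

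For odd $N\ge3$ there is also an exact necessary condition. Stability requires $\chi>0$ on $[0,1]$. If $b\ge1$, then $\chi(1/b)=(-\epsilon r/(bN))^N\det K\le0$. If $b<1$, put $v_0=N\sinh\theta$. Then (6) gives

$$2\cosh\theta\;D_N(v_0/N,-1)=(\cosh\theta+1)e^{-N\theta}-(\cosh\theta-1)e^{N\theta}.$$

Hence stability requires

$$\epsilon>\epsilon_\infty\qquad\text{and}\qquad\frac{\epsilon}{\epsilon-\epsilon_\infty}<N\sinh\theta_N,\quad\text{where }\tanh(\theta_N/2)=e^{-N\theta_N}.\tag{14}$$

We now return to the logistic map. The numbers below are evaluations of the formulas above or are quoted from Ref. [3].

*Period 2 with $k=1$.* Here $\Lambda=4+2a-a^2$, and (12) gives $\epsilon_+>1$. For every $a\in(1+\sqrt6,4]$ and large $N$, the state is stable from $\epsilon_N+O(1/N)$ up to $\epsilon=1$. This proves the main observation of Ref. [3] for large arrays and supplies its threshold.

For $a=4$ and $N=50$, formula (13) gives $0.71$, while the simulations of Ref. [3] synchronize near $0.7$. That paper also reports a linear threshold of $0.6$ for $N=12$. We cannot reconcile this value with our analysis: the exact condition (14) requires $\epsilon>0.85$ for both $N=11$ and $N=13$.

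*Longer delays.* By (12), the limiting window has width of order $k^{-2}$, which accounts for the observed narrowing. The long transients of Ref. [3] were recorded at $a=3.5$, $k=5$, $\epsilon=0.6$. There (11) gives $\epsilon_+\approx0.54$. By Theorem 2(c), large arrays are then unstable with an e-folding time asymptotic to $kN/\gamma$. This explains why the array lingers near the state for a time that grows with $N$.

*In-phase states.* The period-4 cycle at $a=3.5$ is attracting, so Theorem 1 makes the $k=4$ state stable for every $\epsilon$. The threshold near $0.23$ seen in Ref. [3] therefore concerns the basin of attraction and not local stability.

*Higher periods.* At $a=4$, the point $\sin^2[\pi/(2^P+1)]$ has period $P$ and multiplier $-2^P$, by conjugacy with the tent map. For every even $P$, this cycle is stabilized with $k=P/2$ in all sufficiently long arrays. The limiting window contains $\frac12<\epsilon\le1-\frac12\cos(\pi/P)$, and Theorem 3 gives

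$$\ln N_*=\frac{2P^2}{\pi^2}+2\ln P+O(1).$$

## IV. Summary and conclusions

A repelling cycle can be made a stable synchronized state of (1) exactly when its multiplier is negative and $2k/P$ is odd. Two separate mechanisms bound the stable couplings. Nonresonant modes set the lower edge (13), which is independent of $k$ up to $O(1/N)$ and approaches $1-1/r$ only logarithmically in $N$. Resonant modes set the upper edge (11) and grow at a rate of order $1/N$ beyond it. The array size needed to guarantee stabilization is of order $Ve^V$.

These results concern local stability, and they do not determine which state is reached from random initial data. The upper edge is located with an $o(1)$ error. The proof of Theorem 3 also leaves open whether exceptional short arrays, with $N<V^{50}$, can be stable.

## References

1. K. Kaneko, Physica D **41**, 137 (1990).
2. D. H. Zanette, Phys. Rev. E **62**, 3167 (2000).
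3. A. C. Martí and C. Masoller, *Delay-induced synchronization phenomena in an array of globally coupled logistic maps*, Phys. Rev. E **67**, 056219 (2003); arXiv:nlin/0212037.
4. F. M. Atay, J. Jost, and A. Wende, Phys. Rev. Lett. **92**, 144101 (2004).
5. Ö. Karabacak, B. Alikoç, and F. M. Atay, Chaos **26**(9) (2016), doi:10.1063/1.4961707.
6. C. Masoller and A. C. Martí, Phys. Rev. Lett. **94**, 134102 (2005).
7. C. Anteneodo, J. C. González-Avella, and R. O. Vallejos, Phys. Rev. E **95**, 062213 (2017).
8. T. Ushio, IEEE Trans. Circuits Syst. I **43**, 815 (1996).
9. D. Dmitrishin, P. Hagelstein, A. Khamitova, A. Korenovskyi, and A. Stokolos, *Fejér polynomials and control of nonlinear discrete systems*, arXiv:1804.04537.
10. M. Kac, W. L. Murdock, and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).
11. G. Fikioris, *Spectral properties of Kac–Murdock–Szegő matrices with a complex parameter*, arXiv:1804.08140.
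12. H. Kogelnik and C. V. Shank, J. Appl. Phys. **43**, 2327 (1972).
13. A. S. Sheremet, M. I. Petrov, I. V. Iorsh, A. V. Poshakinskiy, and A. N. Poddubny, Rev. Mod. Phys. **95**, 015002 (2023).
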